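\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Symplectophagy without relative symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dickstein, Ganor and Zapolsky proved that for commuting compact sets $X,Y\subset\C^n$, a weak symplectophagy of $Y$ into $X$ forces $c_G(Y)\leq e(X\cap Y)$, and a genuine one forces $c_G(X\cup Y)\leq e(X)$. We give short proofs of both inequalities. The first comes from estimating a spectral invariant of one explicit Hamiltonian on a torus. The second is reduced to Hofer's energy-capacity inequality by two shears of $\C^{n+1}$. We also recover the three concrete obstructions of their paper, including the one in $\CP^2$.
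\end{abstract}

\tableofcontents

\section{Introduction and main results}

Gromov's nonsqueezing theorem \cite{Gr} limits where a symplectic ball can be placed, and the camel theorem \cite{EG,MT,Vi} limits how it can travel. Dickstein, Ganor and Zapolsky \cite{DGZ} recently found new restrictions of the second kind. They concern \emph{symplectophagies}, isotopies which push one set into another without leaving the union of the two.

The proofs in \cite{DGZ} take place in Varolg\"une\c s's relative symplectic cohomology \cite{Va}. They use its Mayer--Vietoris property, a version of the theory for pairs, a new isotopy invariance theorem for that version, and the computations in $\CP^n$ of Dickstein--Ganor \cite{DG}.

Here we prove the four main results of \cite{DGZ}, with the same hypotheses and constants, without any of these tools. Commutation of the sets is used only to produce one function whose flow preserves both. We couple this flow to a few extra variables, and classical facts about displacement energy and spectral invariants do the rest.

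\subsection{Definitions}

Isotopies are indexed by $t\in[0,1]$ and satisfy $\phi_0=\id$. The terminology is that of \cite{DGZ}.

\begin{defin}
Let $X,Y$ be subsets of a symplectic manifold. A \textbf{weak symplectophagy of $Y$ into $X$} is a Hamiltonian isotopy $(\phi_t)$ with $\phi_1(Y)\subset X$ and $\phi_t(Y)\subset X\cup Y$ for all $t$. It is \textbf{genuine} if also $\phi_t(X\cap Y)\subset X$ for all $t$.
\end{defin}

When $Y$ is compact, we cut off the generating Hamiltonian away from $\bigcup_t\phi_t(Y)$, and so assume that it has compact support.

\begin{defin}
Closed sets $X,Y\subset M$ \textbf{commute} if they are preimages of closed sets under one smooth map $F$ from $M$ to a manifold, such that all pullbacks of smooth functions by $F$ Poisson commute.
\end{defin}

The basic examples are closed \textbf{toric} sets, that is, preimages of closed sets under the standard moment map of $\C^n$ or $\CP^n$. We write $B^{2n}(a)=\{z\in\C^n\,|\,\pi\|z\|^2<a\}$, denote its closure by $\ol B{}^{2n}(a)$, and put $\ol C{}^{2n}(a)=\ol B{}^2(a)\times\C^{n-1}$.

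The \textbf{Gromov width} $c_G(A)$ is the supremum of those $a$ for which $B^{2n}(a)$ embeds symplectically into $\Int A$. The \textbf{displacement energy} $e(A)$ of a compact set is the infimum of
$$\|K\|=\int_0^1(\max K_\tau-\min K_\tau)\,d\tau$$
over compactly supported Hamiltonians $K$ whose time-one map $\psi$ satisfies $\psi(A)\cap A=\varnothing$.

\begin{rem}\label{rem:energy}
We use three elementary facts about displacement.
\begin{enumerate}
\item A map which displaces a compact set displaces a neighborhood of it.
\item For compact subsets $A,D$ of open symplectic manifolds, $e(A\times D)\leq e(A)$. Indeed, one multiplies $K$ by a $[0,1]$-valued cutoff function equal to $1$ near $D$.
\item Inside any concentric disk of area greater than $2a$, the disk $\ol B{}^2(a)$ has displacement energy at most $a$. By (ii), compact subsets of $\ol C{}^{2n}(a)$ therefore have displacement energy at most $a$ in $\C^n$.
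\end{enumerate}
\end{rem}

\paragraph*{Organization of the paper} Section \ref{ss:main} states the results, Section \ref{ss:tools} the two statements from which they follow, and Section \ref{ss:discussion} describes earlier work. Section \ref{s:spectral} lists what we need about spectral invariants. Section \ref{s:proofs} deduces the main results, and Section \ref{s:technical} proves the two statements of Section \ref{ss:tools}.

\subsection{Main results}\label{ss:main}

The following are Theorems 1.11, 1.13, 1.15 and 1.19 of \cite{DGZ}. The first three treat particular sets, and the fourth is the general theorem.

\begin{thm}\label{thm:ball}
Suppose $n\geq2$ and $0<a<b$, and let $A\subset\C^n\setminus\ol B{}^{2n}(b)$ be compact and toric. Then $\ol B{}^{2n}(b)$ admits no weak symplectophagy into $\ol C{}^{2n}(a)\cup A$.
\end{thm}

We scale the Fubini--Study form on $\CP^2$ so that lines have area $1$, and set $x_i=|z_i|^2/\|z\|^2$ for $i=0,1,2$.

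\begin{thm}\label{thm:CP2}
Suppose $0<\eta<\epsilon<\frac13$ and $0<\delta<1-2\epsilon$. Then in $\CP^2$ the set $B=\{x_2=\epsilon,\ x_1\leq1-\epsilon-\eta\}$ admits no weak symplectophagy into $A=\{x_1\leq\delta\}$.
\end{thm}

\begin{thm}\label{thm:shell}
Suppose $k,n\geq1$ and $0<a<b$. Put $D=\ol B{}^{2k}(a)$ and $A=\ol B{}^{2k}(b)\setminus B^{2k}(a)$, and let $P,P'\subset\C^n$ be products of closed disks of positive area centered at $0$. Then $A\times P'$ admits no genuine symplectophagy into $D\times P$.
\end{thm}

\begin{thm}\label{thm:main}
For commuting compact sets $X,Y\subset\C^n$ the following hold.
\begin{enumerate}
\item A weak symplectophagy of $Y$ into $X$ can exist only if $c_G(Y)\leq e(X\cap Y)$.
\item A genuine symplectophagy of $Y$ into $X$ can exist only if $c_G(X\cup Y)\leq e(X)$.
\end{enumerate}
\end{thm}

As observed in \cite{DGZ}, the first theorem is an immediate consequence of the last.

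\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $Y=\ol B{}^{2n}(b)$ and suppose $(\phi_t)$ is such a symplectophagy. Intersect $\ol C{}^{2n}(a)\cup A$ with a closed ball about $0$ containing every $\phi_t(Y)$. The result is a compact toric set $X$, and $(\phi_t)$ is a weak symplectophagy of $Y$ into $X$. Since $X\cap Y\subset\ol C{}^{2n}(a)$, Theorem \ref{thm:main}(i) gives $b\leq e(X\cap Y)\leq a$, a contradiction.
\end{proof}

\subsection{Obstructions from extra variables}\label{ss:tools}

All that we need from commutation is the following.

\begin{lemma}\label{lem:h}
Let $X,Y\subset M$ be commuting compact sets. There is a compactly supported $h\in C^\infty(M)$ whose Hamiltonian flow preserves $X$ and $Y$, and such that
$$h|_Y\geq0\,,\qquad h|_X\leq0\,,\qquad (X\cup Y)\cap\{h=0\}=X\cap Y\,.$$
\end{lemma}

\begin{proof}
Any closed subset of a manifold is the zero set of a nonnegative smooth function. Hence $X=f^{-1}(0)$ and $Y=g^{-1}(0)$ for some Poisson commuting $f,g\geq0$. The flow of $f-g$ conserves $f$ and $g$. Take $h=f-g$, cut off outside a neighborhood of $X\cup Y$.
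\end{proof}

A weak symplectophagy thus carries $Y$ across the wall $\{h=0\}$ through the window $X\cap Y$, and the window is invariant under the flow of $h$. The next result is a camel theorem for such a wall. In it, $c(G)$ is the spectral invariant of the fundamental class (Section \ref{s:spectral}).

\begin{thm}[Crossing]\label{thm:crossing}
Let $M$ be a standard symplectic torus or $\CP^2$. Let $h\in C^\infty(M)$, and let $N\subset M$ be a compact set invariant under the flow of $h$. Let $G\geq0$ be a smooth function on $M$ with support $C$, and let $(\phi_t)$ be a symplectic isotopy such that
$$\phi_t(C)\subset N\ \text{ for all }t\,,\qquad h|_C\geq0\,,\qquad h|_{\phi_1(C)}\leq0\,.$$
Then $c(G)\leq e(N\cap\{h=0\})$.
\end{thm}

The genuine case is more elementary. After adding one complex dimension, all of $X\cup Y$ can be pushed as close to $X$ as we like.

\begin{prop}[Folding]\label{prop:folding}
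Let $X,Y\subset\C^n$ be commuting compact sets, and assume that $Y$ admits a genuine symplectophagy into $X$. For every open $V\supset X$ there are an open strip $S=\R\times(-s,0)$, $s>0$, and a symplectomorphism of $\C^n\times\R^2$ which maps $(X\cup Y)\times S$ into $V\times\R^2$.
\end{prop}

\subsection{Discussion}\label{ss:discussion}

The closest precedent for Theorem \ref{thm:crossing} is Viterbo's proof of the camel theorem \cite[Section 5]{Vi}, extended by Bustillo \cite{Bu}. There the wall is linear, and a capacity is bounded by the displacement energy of a symplectic reduction. From Viterbo we borrow the ideas of making the time of the isotopy an extra angle, and of using a homology class of intermediate degree. Our wall need not have a reasonable reduced space, and we replace reduction by two Lagrange multipliers.

Deforming a Hamiltonian while displacement keeps its spectrum fixed is the standard route to energy-capacity inequalities \cite{Vi,Sc,FGS,Us}. The product formula on $M\times T^2$ was used to study stable displacement by Cant--Zhang \cite{CZ}. The shears in Proposition \ref{prop:folding} are versions of the lifting step in the folding construction of Lalonde--McDuff \cite{LM}.

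The geometric deductions of Theorems \ref{thm:ball}--\ref{thm:shell} are those of \cite{DGZ}. For Theorem \ref{thm:CP2}, we replace the torsion computation of \cite{DG} by a short index argument, based on formulas found in \cite{Oa,Se}.

Alizadeh--Deshmukh \cite{AD} have recently bounded the spectral capacity by the torsion of relative symplectic cohomology. Their result can replace the computation for balls in the original proof of Theorem \ref{thm:main}, but that proof would still need the Mayer--Vietoris and invariance theorems. We do not reprove the statements of \cite{DGZ} about relative symplectic cohomology itself, which our argument bypasses.

\section{Spectral invariants}\label{s:spectral}

\subsection{Standard properties}

Let $W$ be a standard symplectic torus, $\CP^2$, or the product of one of these with a torus. Homology has coefficients in $\Z/2$. For $H\in C^\infty(\R/\Z\times W)$, a contractible $1$-periodic orbit $x$ with a capping disk $\ol x$ has action $\int_0^1H_\tau(x(\tau))\,d\tau-\int_{\ol x}\omega$. The set $\Spec(H)$ of all these actions has measure zero.

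To each nonzero homogeneous class $a\in H_*(W)$, Schwarz \cite{Sc} and Oh \cite{Oh} assign a real number $c(a,H)$. We write $c(H)=c([W],H)$. Properties (S1)--(S3) are part of their theory, (S4) is \cite[Theorem 5.1]{EP}, and (S5) is \cite[Proposition 4.1]{Us} in our sign convention.

\begin{itemize}
\item[(S1)] $c(a,H)\in\Spec(H)$.
\item[(S2)] $c(a,H)-c(a,H')\leq\int_0^1\max(H_\tau-H'_\tau)\,d\tau$. Thus $c(a,\cdot)$ is monotone and $C^0$-continuous, and it extends to continuous Hamiltonians.
\item[(S3)] If $W$ is a torus and $F\in C^\infty(W)$ is $C^2$-small, then $c(a,F)$ is the minimax value
$$\ell(a,F)=\inf\{s\,|\,a\text{ is represented by a cycle in }\{F<s\}\}\,.$$
\item[(S4)] On a product, $c\big(a\times a',H_\tau(x)+H'_\tau(x')\big)=c(a,H)+c(a',H')$.
\item[(S5)] If $G\in C^\infty(W)$ has no nonconstant periodic orbit of period at most $1$, then $c(G)=\max G$.
\end{itemize}

By (S1) and (S2), $c(a,\cdot)$ is constant along a path of Hamiltonians whose spectra lie in one fixed set of measure zero. Theorem \ref{thm:main} needs these properties only on tori.

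\subsection{Hamiltonians with parameters}

Let $M$ be as in Theorem \ref{thm:crossing}. Let $Q=(\R/2\pi\Z)^3$ have coordinates $q=(\theta,\alpha,\beta)$, and let $T=Q\times Q$ be the symplectic torus with conjugate coordinates $(q,p)$. We regard a function $H_\tau(x,q)$ as a Hamiltonian on $M\times T$ independent of $p$. Along its trajectories $q$ is constant, $x$ follows the flow of $H(\cdot,q)$, and $\dot p=-\partial_qH$. Every \emph{contractible} $1$-periodic orbit therefore satisfies
\begin{equation}\label{eq:critical}
\int_0^1\partial_qH_\tau(x(\tau),q)\,d\tau=0\,.
\end{equation}
Put $\Sigma=\{\alpha=0\}\subset Q$ and $b=[\Sigma\times Q]\in H_5(T)$, and define
$$\wh c(H)=c([M]\times b,H)\,.$$

\begin{lemma}\label{lem:split}
Let $H_\tau(x,q)=\rho(\tau)G(x)+P_\tau(q)$, where $G$ is smooth, $P$ is continuous, and $\rho\geq0$ is smooth with integral $1$. Put $\ol P=\int_0^1P_\tau\,d\tau$. If $\Gamma\subset Q$ is a loop along which $\alpha$ winds once, then
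$$c(G)+\min_\Gamma\ol P\ \leq\ \wh c(H)\ \leq\ c(G)+\max_\Sigma\ol P\,.$$
\end{lemma}

\begin{proof}
By (S2) we may take $P$ smooth, and by (S4) we have $\wh c(H)=c(\rho G)+c(b,P)$. The linear path from $\rho G$ to $G$ only reparametrizes time. It thus preserves the spectrum, and $c(\rho G)=c(G)$.

The contractible orbits of $P$ lie in the Lagrangian tori $\{q\}\times Q$ with $d\ol P(q)=0$ and bound disks there. Hence $\Spec(P)$ is the set of critical values of $\ol P$. This set does not change along the linear path from $P$ to $\ol P$, so $c(b,P)=c(b,\ol P)$. The continuous function $s\mapsto c(b,s\ol P)/s$ on $(0,1]$ takes values in the same set, so it is constant, and (S3) gives $c(b,\ol P)=\ell(b,\ol P)$.

Finally, $b$ is represented by $\Sigma\times Q$, and every cycle representing $b$ meets $\Gamma\times\{0\}$, since the intersection number is $1$. Therefore $\min_\Gamma\ol P\leq\ell(b,\ol P)\leq\max_\Sigma\ol P$.
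\end{proof}

\section{Proofs of main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

(i) Let $0<m<c_G(Y)$, and embed a ball $B^{2n}(a)$ with $a>m$ into $Y$. On it choose a compactly supported function $G=\gamma(\pi\|z\|^2)\geq0$ with $\max G=m$ and $|\gamma'|<1$, and extend $G$ by zero. It has no nonconstant orbit of period at most $1$.

Let $(\phi_t)$ be the symplectophagy, let $h$ be given by Lemma \ref{lem:h}, and let $K$ be any compactly supported Hamiltonian displacing $X\cap Y$. Choose a cube whose interior contains $X\cup Y$ and the supports of $h$, $K$ and $(\phi_t)$. Identifying its opposite faces gives a torus $M$. Theorem \ref{thm:crossing} applies there with $N=X\cup Y$, and together with (S5) it gives
$$m=c(G)\leq\|K\|\,.$$
Now take the supremum over $m$ and the infimum over $K$.

(ii) We use Hofer's inequality \cite{Ho}, which says that $c_G(A)\leq e(A)$ for every compact subset $A$ of a standard symplectic vector space. Let $K$ displace $X$. It then displaces $\ol V$ for some bounded open $V\supset X$. Let $S$ be the strip from Proposition \ref{prop:folding}, and let $0<a<c_G(X\cup Y)$.

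The strip has infinite area, so the ball $\ol B{}^{2n+2}(a)\subset\ol B{}^{2n}(a)\times\ol B{}^2(a)$ embeds symplectically into $(X\cup Y)\times S$. By the proposition it embeds into $V\times\R^2$, and hence into $\ol V\times D$ for some closed disk $D$. Therefore
$$a\leq c_G(\ol V\times D)\leq e(\ol V\times D)\leq e(\ol V)\leq\|K\|\,.$$
Take the supremum over $a$ and the infimum over $K$. \qed

\subsection{Proof of Theorem \ref{thm:CP2}}

This subsection alone uses three further standard facts on $\CP^2$. They can be found in \cite[Sections 2 and 3]{Se}, and the last one goes back to \cite[Section 3.3]{Oa}. The \emph{degree} of a capped orbit is its Conley--Zehnder index, normalized to agree with the Morse index for small Morse functions. We identify $\{z_2\neq0\}$ with $B^4(1)$, so that the function $\pi\|z\|^2$ on the ball becomes $r=1-x_2$.

\begin{itemize}
\item[(S6)] If $G_1,G_2$ Poisson commute, then $c(G_1+G_2)\leq c(G_1)+c(G_2)$.
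\item[(S7)] For nondegenerate $H$, the number $c(H)$ is the action of a capped orbit of degree $4$.
\item[(S8)] For $G=\gamma(r)$, a sphere on which $\gamma'(r)=-j\in\Z$ and $\gamma''(r)\neq0$ consists of $1$-periodic orbits, and a suitable small perturbation splits it into two nondegenerate orbits. Their cappings are indexed by $l\in\Z$. Their actions are arbitrarily close to $\gamma(r)+jr+l$, and their degrees are
$$4j+6l+\{1,4\}\ \text{ if }\gamma''(r)<0\,,\qquad 4j+6l+\{0,3\}\ \text{ if }\gamma''(r)>0\,.$$
\end{itemize}

\begin{lemma}\label{lem:sphere}
Let $0<\epsilon<\frac13$. Every neighborhood of the sphere $\{x_2=\epsilon\}$ supports smooth functions $G\geq0$ of $x_2$ with $c(G)$ arbitrarily close to $2\epsilon$.
\end{lemma}

\begin{proof}
Let $\sigma(s)=\exp(-s^2/(1-s^2))$ for $|s|<1$, and $\sigma(s)=0$ otherwise. In $(-1,1)$ we have $\sigma''<0$ for $|s|<3^{-1/4}$ and $\sigma''>0$ for $|s|>3^{-1/4}$. Put $u_0=\min(\epsilon,\frac16)$. For $u\in[u_0,\epsilon]$ and small $w>0$ consider
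$$G_u=2u\,\sigma\Big(\frac{x_2-u}{w}\Big)=\gamma(r)\,.$$
By (S2), and (S5) applied to a small multiple of $G_u$, we have $0<c(G_u)\leq2u$. In particular $c(G_u)$ is not an integer.

For all but finitely many $u$, the slopes of $\gamma$ at its two inflection points are not integers. The $1$-periodic orbits then form finitely many spheres as in (S8), together with the constant orbits in $\{G_u=0\}$, whose actions are integers. Apply (S7) to small nondegenerate perturbations and pass to the limit. Degree $4$ requires $(j,l)=(3i,-2i)$ if $\gamma''<0$, and $(j,l)=(3i-2,2-2i)$ if $\gamma''>0$, with $i\in\Z$. Accordingly
$$c(G_u)=\gamma(r)+i(3r-2)\qquad\text{or}\qquad c(G_u)=\gamma(r)+2(1-r)+i(3r-2)\,.$$

Let $w\to0$; all estimates below are uniform in $u$. We have $r=1-u+O(w)$, so $3r-2$ is bounded away from zero. Hence $i$ and $j$ are bounded, and $\sigma'=O(w)$ on the sphere in question. It follows that $\gamma(r)=2u+o(1)$ in the concave case and $\gamma(r)=o(1)$ in the convex case. In both cases
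$$d(u):=\frac{c(G_u)-2u}{1-3u}=i+o(1)\,.$$
Since $d$ is continuous, it stays within $o(1)$ of a single integer on all of $[u_0,\epsilon]$. That integer is $0$, because $-\frac23<d(u_0)\leq0$. Thus $c(G_\epsilon)\to2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CP2}]
Following \cite{DGZ}, write $\{x_2=\epsilon\}=B\cup E$ with $E=\{x_2=\epsilon,\ x_0\leq\eta\}$. By Remark \ref{rem:energy}, a polydisk $\ol B{}^2(a)\times\ol B{}^2(a')$ with $2a+a'<1$ has displacement energy at most $a$ in $B^4(1)$. We apply this in the chart $\{z_0\neq0\}$ with $(a,a')=(\epsilon,\delta)$, and in the chart $\{z_1\neq0\}$ with $(a,a')=(\eta,\epsilon)$. This gives $e(A\cap B)\leq\epsilon$ and $e(E)\leq\eta$.

Put $\kappa=(\epsilon-\eta)/3$, and choose compact toric neighborhoods $A_1,B_1,E_1$ of $A,B,E$ with
$$e(A_1\cap B_1)<\epsilon+\kappa\,,\qquad e(E_1)<\eta+\kappa\,.$$
Suppose $(\phi_t)$ is a weak symplectophagy of $B$ into $A$. By compactness, $B$ has an open toric neighborhood $U\subset B_1$ with $\phi_1(U)\subset A_1$ and $\phi_t(U)\subset A_1\cup B_1$ for all $t$. Lemma \ref{lem:sphere} provides $G$ supported in $U\cup\Int E_1$ with $c(G)>2\epsilon-\kappa$. A toric partition of unity splits it as $G=G_1+G_2$, where $G_1,G_2\geq0$ Poisson commute and are supported in $U$ and $E_1$, respectively.

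Apply Theorem \ref{thm:crossing} to $G_1$, with $N=A_1\cup B_1$ and $h$ from Lemma \ref{lem:h}. Apply it also to $G_2$, with $N=E_1$, $h=0$ and the constant isotopy. By (S6),
$$2\epsilon-\kappa<c(G)\leq c(G_1)+c(G_2)\leq e(A_1\cap B_1)+e(E_1)<\epsilon+\eta+2\kappa=2\epsilon-\kappa\,,$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shell}}

As in \cite{DGZ}, we enlarge the target. Choose $0<\mu<\min(a,b-a)$ with $\ol B{}^{2n}(2\mu)\subset P\cap P'$, and consider the compact toric sets
$$X=(D\times P)\cup\big(\ol B{}^{2k}(a-\mu)\times\ol B{}^{2n}(a+\mu)\big)\,,\qquad Y=A\times P'\,.$$
The added piece misses $Y$, so a genuine symplectophagy of $Y$ into $D\times P$ would also be one into $X$.

Let $(z,w)\in\ol B{}^{2k+2n}(a+\mu)$. If $\pi\|z\|^2\leq a-\mu$, this point lies in the added piece. Otherwise $\pi\|w\|^2<2\mu$, so $w\in P\cap P'$, while $z\in D\cup A$. In both cases $(z,w)\in X\cup Y$, and so $c_G(X\cup Y)\geq a+\mu$. But $X\subset\ol C{}^{2k+2n}(a)$ gives $e(X)\leq a$, contradicting Theorem \ref{thm:main}(ii). \qed

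\section{Folding and crossing}\label{s:technical}

In both proofs, $\chi_s$ denotes the Hamiltonian flow of $h$.

\subsection{Proof of Proposition \ref{prop:folding}}

Take $h$ from Lemma \ref{lem:h}, and let $F_t$ be a compactly supported Hamiltonian generating the genuine symplectophagy $(\phi_t)$. As $\delta\searrow0$, the compact sets $Y\cap\{h\leq\delta\}$ decrease to $X\cap Y$, which every $\phi_t$ maps into $X$. Hence there is $\delta>0$ with
\begin{equation}\label{eq:collar}
\phi_t(Y\cap\{h\leq\delta\})\subset V\qquad\text{for all }t\,.
\end{equation}
Let $(q,p)$ be coordinates on $\R^2$ and put $S=\{-\delta/2<p<0\}$. Choose a smooth $\nu\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta/2,\infty)$.

We use the convention $\dot p=-\partial_qH$. The Hamiltonians $-qh(x)$ and $\nu(p)F_{\tau\nu(p)}(x)$ on $\C^n\times\R^2$ have complete flows, and their time-one maps have the form
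$$\Theta(x,q,p)=\big(\chi_{-q}(x),\,q,\,p+h(x)\big)\,,\qquad\Psi(x,q,p)=\big(\phi_{\nu(p)}(x),\,*\,,\,p\big)\,.$$
We claim that $\Psi\circ\Theta$ is the required map. Let $(x,q,p)\in(X\cup Y)\times S$ and $y=\chi_{-q}(x)$. Then $y\in X\cup Y$ and $h(y)=h(x)$. The first component of $\Psi\Theta(x,q,p)$ is $\phi_t(y)$, where $t=\nu(p+h(y))$. There are three cases.
\begin{itemize}
\item If $y\in X$, then $h(y)\leq0$. So $t=0$ and $\phi_t(y)=y\in X$.
\item If $y\in Y$ and $h(y)\leq\delta$, then $\phi_t(y)\in V$ by \eqref{eq:collar}.
\item If $y\in Y$ and $h(y)>\delta$, then $t=1$ and $\phi_t(y)\in\phi_1(Y)\subset X$.
\end{itemize}
In each case $\phi_t(y)\in V$. \qed

\subsection{Proof of Theorem \ref{thm:crossing}}

\paragraph*{Overview} If $K$ displaced all of $C$, we would run $\lambda G$ followed by $K$. No closed orbit would start in $C$, so the spectrum would not depend on $\lambda$. Our $K$ displaces only the window, and the three angles make up for this. The angle $\theta$ selects a time of the isotopy. The angle $\alpha$ forces an orbit to leave the transported copy of $C$ near the wall, and $\beta$ forces it to come back near the wall. Such an orbit is excluded by $K$.

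\paragraph*{Step 1: the Hamiltonian} Rescale $h$ so that $|h|\leq1$. Let $K$ be a Hamiltonian whose time-one map $\psi$ displaces $N\cap\{h=0\}$. We must show that $c(G)\leq\|K\|$. By compactness, there is $\delta\in(0,1]$ such that $\psi$ displaces
$$Z=N\cap\{|h|\leq\delta\}\,.$$
The set $Z$ is invariant under $\chi_s$. Put $m=\max G$ and fix $R>4m/\delta$.

Choose smooth functions $v\colon\R/2\pi\Z\to[-2,2]$ and $t\colon\R/2\pi\Z\to[0,1]$ with
$$v(0)=2\,,\qquad v(\pi)=-2\,,\qquad t=0\ \text{ where }v>0\,,\qquad t=1\ \text{ where }v<0\,.$$
For instance, let $v$ vanish on two arcs and let $t$ vary only on those arcs. Write $\phi^\theta=\phi_{t(\theta)}$. By the hypotheses on $h$, for $x\in C$ the numbers $h(\phi^\theta x)$ and $v(\theta)$ never have opposite signs. Thus
\begin{equation}\label{eq:sign}
|h(\phi^\theta x)|\leq|h(\phi^\theta x)+v(\theta)|\qquad\text{for }x\in C\,.
\end{equation}

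Let $\rho_1,\rho_2\geq0$ be smooth functions of integral $1$, supported in $(0,\frac13)$ and $(\frac13,\frac23)$, respectively. Reparametrize $K$ so that it is supported in the time interval $(\frac23,1)$; this changes neither $\psi$ nor $\|K\|$. For $\lambda\in[0,1]$ define
\begin{align*}
H^\lambda_\tau(x,q)={}&\lambda\rho_1(\tau)\cos^2\!\alpha\,\cos^2\!\beta\;G(x)\\
&+\rho_2(\tau)\,R\sin\alpha\,\big(h(\phi^\theta x)+v(\theta)\big)+K_\tau\big(\chi_{R\sin\beta}(\phi^\theta x)\big)\,.
\end{align*}

\paragraph*{Step 2: $\wh c(H^1)=\wh c(H^0)$} Let $(x(\tau),q,p(\tau))$ be a contractible $1$-periodic orbit of $H^\lambda$, and put $g=\lambda G(x(0))\in[0,m]$. We claim that
\begin{equation}\label{eq:claim}
g\cos^2\!\alpha\,\cos^2\!\beta=0\,.
\end{equation}
Suppose not. During the first third of the time $G$ is conserved, so $x(0)$ and $x(\frac13)$ lie in $C$. Therefore the points
$$y_0=\phi^\theta x(0)\,,\qquad y_1=\phi^\theta x(\tfrac13)$$
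lie in $N$. During the second third, $\phi^\theta x(\tau)$ moves along the flow of $h$ from $y_1$ to $\chi_{R\sin\alpha}(y_1)$. During the last third, $z(\tau)=\chi_{R\sin\beta}(\phi^\theta x(\tau))$ is a trajectory of $K$. Hence
\begin{equation}\label{eq:z}
z(\tfrac23)=\chi_{R\sin\alpha+R\sin\beta}(y_1)\,,\qquad \psi\big(z(\tfrac23)\big)=z(1)=\chi_{R\sin\beta}(y_0)\,.
\end{equation}
Since $dK_\tau(X_h)=-dh(X_{K_\tau})$, we also have
$$\int_{2/3}^1dK_\tau(X_h)(z(\tau))\,d\tau=h\big(z(\tfrac23)\big)-h\big(z(1)\big)=h(y_1)-h(y_0)\,.$$
So the $\alpha$- and $\beta$-components of \eqref{eq:critical} read
\begin{align*}
R\cos\alpha\,\big(h(y_1)+v(\theta)\big)&=2g\cos\alpha\,\sin\alpha\,\cos^2\!\beta\,,\\
R\cos\beta\,\big(h(y_1)-h(y_0)\big)&=2g\cos^2\!\alpha\,\cos\beta\,\sin\beta\,.
\end{align*}
Both cosines are nonzero. Dividing by them and using \eqref{eq:sign}, we get
$$|h(y_1)|\leq\frac{2m}R<\frac\delta2\,,\qquad|h(y_1)-h(y_0)|\leq\frac{2m}R<\frac\delta2\,.$$
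Thus $y_0,y_1\in Z$. By \eqref{eq:z} and the invariance of $Z$, the point $z(1)$ lies in $\psi(Z)\cap Z=\varnothing$. This contradiction proves \eqref{eq:claim}.

By \eqref{eq:claim}, the nonnegative function $\lambda\cos^2\!\alpha\,\cos^2\!\beta\;G$ on $M\times T$ vanishes at the initial point of the orbit, and hence so does its differential. The orbit is therefore stationary during the first third of the time. It follows that it is also an orbit of $H^0$, with the same action for each capping. So $\Spec(H^\lambda)\subset\Spec(H^0)$ for all $\lambda$, and $\wh c(H^\lambda)$ is constant.

\paragraph*{Step 3: the estimates} We have $H^0_\tau\leq3R\rho_2(\tau)|\sin\alpha|+\max K_\tau$, and $\sin\alpha=0$ on $\Sigma$. Monotonicity and Lemma \ref{lem:split}, with the zero function in place of $G$, give
\begin{equation}\label{eq:upper}
\wh c(H^0)\leq\int_0^1\max K_\tau\,d\tau\,.
\end{equation}

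In the other direction, $0\leq G\leq m$ and $|h|\leq1$ give $H^1_\tau\geq\rho_1(\tau)G(x)+P_\tau(q)$, where
$$P_\tau=-m\rho_1(\tau)\big(1-\cos^2\!\alpha\,\cos^2\!\beta\big)+R\rho_2(\tau)\big(v(\theta)\sin\alpha-|\sin\alpha|\big)+\min K_\tau\,.$$
Let $\Gamma\subset\{\beta=0\}$ be the polygonal loop which in the coordinates $(\theta,\alpha)$ is
$$(0,0)\to(0,\pi)\to(\pi,\pi)\to(\pi,2\pi)\to(0,2\pi)\,.$$
Along $\Gamma$ the angle $\alpha$ winds once, and $v(\theta)\sin\alpha=2|\sin\alpha|$. Since $R\geq m$, on $\Gamma$ we have
$$\ol P=R|\sin\alpha|-m\sin^2\!\alpha+\int_0^1\min K_\tau\,d\tau\ \geq\ \int_0^1\min K_\tau\,d\tau\,.$$
Monotonicity and Lemma \ref{lem:split} now give
\begin{equation}\label{eq:lower}
\wh c(H^1)\geq c(G)+\int_0^1\min K_\tau\,d\tau\,.
\end{equation}
By Step 2, the left-hand sides of \eqref{eq:upper} and \eqref{eq:lower} are equal. Hence $c(G)\leq\|K\|$. \qed

\end{document}
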